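\documentclass{amsart}

\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sat}{\Theta^{\mathsf{S}}}
\newcommand{\Sp}{\widehat{\Theta}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\st}{\operatorname{st}}

\keywords{Wallman duality, nearness, poset, round Cauchy filter, $T_1$ space, \v{C}ech-complete, development, absolute $F_{\sigma\delta}$}
\subjclass[2020]{06A06, 54D10, 54D70, 54D80, 54E17, 54E30, 54E50, 54H05}
\title{Tame Nearness Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
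Bice used posets with a distinguished family of covers to obtain dualities for compact $T_1$, locally compact $T_1$ and completely metrisable spaces.  We extend these to a single duality which reaches every $T_1$ space.  It applies whenever all but countably many of the generating covers are finite, and its admissibility condition is both necessary and sufficient.  We then determine exactly which spaces arise from countably many covers.  They are the developable $T_1$ spaces with a complete sequence of $\sigma$-discrete closed covers.  In particular, the metrisable ones are precisely the absolute $F_{\sigma\delta}$ spaces.
\end{abstract}

\maketitle

\section*{Introduction}

In 1938, Wallman \cite{Wallman1938} showed that a compact $T_1$ space can be rebuilt from any subbasis, provided we remember which finite subfamilies are covers.  Covers later became the primary data for non-compact spaces too, in Morita's generalised uniformities \cite{Morita1951} and Herrlich's nearness spaces \cite{Herrlich1974}.  Bice \cite{Bice2019} joined these two lines of thought.  To a poset $\PP$ and a family $\Theta$ of formal covers he attached a $T_1$ space $\Sp$, the spectrum.  He then recovered Wallman's duality and proved three more, two for locally compact $T_1$ spaces and one for completely metrisable spaces.

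Two things can go wrong for a general $\Theta$, as pointed out in \cite[\S3]{Bice2019}.  The spectrum may have covers that $\Theta$ does not account for, and it may have too few points to reflect the order on $\PP$.  In \cite{Bice2019} these problems are dealt with case by case, using either compactness or regularity.  Later work in this direction has kept some form of compactness.  Bice and Kubi\'s \cite{BiceKubis2020} gave a functorial duality between certain semilattices and $T_1$ spaces whose points have closed compact neighbourhoods, while Barto\v{s}, Bice and Vignati \cite{BBV2023} obtained all second countable compact $T_1$ spaces from countable posets with finite levels.

Our first aim is to solve both problems with neither compactness nor regularity.  A single inference rule generates a family $\Sat\supseteq\Theta$.  Under a mild hypothesis which we call tameness, $\Sat$ turns out to be exactly the family of covers of the spectrum.  The structures in all four dualities of \cite{Bice2019} are tame, and every $T_1$ space is the spectrum of a tame structure.

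Our second aim, which takes most of the work, is to find out how far countably many covers can go.  With the regularity built into the last duality of \cite{Bice2019}, they give the completely metrisable spaces, i.e.\ the absolute $G_\delta$ spaces.  Similarly, countable presentations of frames give the quasi-Polish spaces (see \cite{deBrecht2013} and \cite{Heckmann2015}), and the metrisable ones are again complete.  One might therefore expect the spectrum of countably many covers always to be a Baire space.  In fact even $\mathbb{Q}$ is such a spectrum, and the true boundary lies one level higher in the Borel hierarchy, at the absolute $F_{\sigma\delta}$ spaces.

Several ingredients are borrowed.  Tameness is modelled on Frol\'{\i}k's complete sequences of covers \cite{Frolik1960}, which were studied for nearness spaces in \cite{BentleyHunsaker1992}.  The definition of $\Sat$ is in the spirit of the locally fine coreflection \cite{GinsburgIsbell1959} and of inductively generated formal topologies \cite{CSSV2003}.  To produce points, we follow a Rasiowa--Sikorski recursion \cite{RasiowaSikorski1950}, of the kind familiar from spatiality theorems for locales (see \cite{Isbell1972} and \cite{Heckmann2015}), by Wallman's maximality argument.  For countably many covers, the closest earlier results known to us are those of Carlson and of Junnila and K\"unzi.  Carlson \cite{Carlson1980} showed that a space is developable iff it has a compatible nearness with a countable base, and described when Herrlich's completion is a complete Moore space.  Junnila and K\"unzi \cite{JunnilaKunzi1998} characterised absolute $F_{\sigma\delta}$ spaces by sequences of closed covers, a theorem we use as it stands.  What we add is the characterisation of the spaces having a \emph{complete} nearness with a countable base.

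\section*{Outline}

Section \ref{Preliminaries} recalls the spectrum.  In Section \ref{Saturation} we define $\Sat$ and the resulting notion of $\mathsf{S}$-admissibility, which lies between the Picado-Pultr and Wallman conditions of \cite{Bice2019}.  Tameness is introduced in Section \ref{Tameness}, and the first main result is Theorem \ref{TameDuality}:
\begin{center}
\textbf{Tame $\mathsf{S}$-admissible nearness posets are dual to tame complete compatible families of subbasic covers of $T_1$ spaces, and every $T_1$ space has such a family}.
\end{center}
A special case is a duality for arbitrary bases of \v{C}ech-complete spaces (Corollary \ref{CechDuality}).  Two examples show that tameness can not be dropped and that Wallman admissibility would not suffice.

From Section \ref{Developments} onwards, $\Theta$ is countably generated.  We first extract a complete sequence of closed covers from its spectrum.  We then reverse this process, using a splitting result from Section \ref{Splitting} to build a complete development in Section \ref{CompleteDevelopments}.  The second main result is Theorem \ref{CountableSpectra}:
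\begin{center}
\textbf{The spectra of countably generated nearness posets are exactly the developable $T_1$ spaces with a complete sequence of $\sigma$-discrete closed covers.  The metrisable ones are exactly the absolute $F_{\sigma\delta}$ spaces}.
\end{center}
As in \cite{Bice2019}, the dualities concern objects, and we do not discuss morphisms.

\section{Preliminaries}\label{Preliminaries}

Let $(\PP,\leq)$ be a poset.  For $C,D\subseteq\PP$, we write $C\leq D$ and say that $C$ \emph{refines} $D$ if every element of $C$ lies below some element of $D$.  In this notation, $p$ and $\{p\}$ are interchangeable.  A family $\Gamma\subseteq\mathcal{P}(\PP)$ \emph{generates}
\[\Gamma^\leq=\{D\subseteq\PP:\exists C\in\Gamma\ (C\leq D)\}.\]
Passing from $\Gamma$ to $\Gamma^\leq$ does not affect the spectrum, and the empty family just gives a one-point space.  So by a \emph{nearness poset} we will mean the following.
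\[\textbf{$(\PP,\leq)$ is a poset and $\emptyset\neq\Theta=\Theta^\leq\subseteq\mathcal{P}(\PP)$}.\]
In particular, $\Theta$ is closed under supersets and $\PP\in\Theta$.  We call $\Theta$ a \emph{filter} if any two of its members have a common refinement in $\Theta$.

An up-set $R\subseteq\PP$ is \emph{Cauchy} or \emph{round} if, respectively,
\begin{gather}
\tag{Cauchy}\forall C\in\Theta\ (C\cap R\neq\emptyset),\\
\tag{Round}\forall r\in R\ \exists C\in\Theta\ (C\cap R\leq r).
\end{gather}
As $C\leq D$ implies $C\cap R\leq D\cap R$, both conditions can be tested on any family generating $\Theta$.  The \emph{spectrum} $\Sp$ is the space of round Cauchy up-sets, with the subbasis $\Sp_p=\{R\in\Sp:p\in R\}$, for $p\in\PP$.  We need the following basic facts, which are Propositions 2.4, 2.9, 3.3 and 7.1 and Theorem 2.10 of \cite{Bice2019}.

\begin{prp}\label{Basics}
The spectrum is a $T_1$ space.  Its points are the minimal Cauchy up-sets or, equivalently, the complements of the maximal elements of $\mathcal{P}(\PP)\setminus\Theta$ under inclusion.  If $\Theta$ is a filter then so is each point, and $(\Sp_p)_{p\in\PP}$ is a basis.
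\end{prp}

The subsets of $\PP$ that cover the spectrum are denoted by
\[\Cov(\Theta)=\{D\subseteq\PP:\forall R\in\Sp\ (D\cap R\neq\emptyset)\}.\]
We call $\Theta$ \emph{faithful} if $\Sp_p\subseteq\Sp_q$ implies $p\leq q$ (the converse always holds).

Now suppose that $\PP$ is a subbasis of a $T_1$ space $X$, ordered by inclusion, and that $\Theta$ is contained in the family $\mathcal{C}_X(\PP)$ of all covers of $X$ drawn from $\PP$.  Then $\PP_x=\{p\in\PP:x\in p\}$ is a Cauchy up-set, for each $x\in X$.  We call $\Theta$ \emph{compatible} if every $\PP_x$ is round, and \emph{complete} if every $R\in\Sp$ contains some $\PP_x$.  For example, $\mathcal{C}_X(\PP)$ itself is both, by \cite[Proposition 3.5]{Bice2019}.  Note that completeness here refers to round up-sets, in the tradition of \cite{Morita1951} and \cite{Herrlich1974}, rather than to the regular filters of \cite[\S11]{Bice2019}.

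\begin{prp}\label{Concrete}
If $\Theta\subseteq\mathcal{C}_X(\PP)$ is complete and compatible then $x\mapsto\PP_x$ is a homeomorphism from $X$ onto $\Sp$ and $\Theta$ is faithful.  Conversely, if an abstract $\Theta$ is faithful then identifying each $p$ with $\Sp_p$ turns $\Theta$ into a complete compatible family of subbasic covers of $\Sp$.
\end{prp}

\begin{proof}
In the first case, $\Sp=\{\PP_x:x\in X\}$ because points are minimal.  The map $x\mapsto\PP_x$ is injective, as $X$ is $T_1$, and it takes each $p$ onto $\Sp_p$.  In the second case, the identification is an order isomorphism under which $\PP_R=R$, for all $R\in\Sp$.
\end{proof}

When we say that an abstract class is \emph{dual} to a concrete class, we mean that these two constructions take each class to the other.

\section{Saturation}\label{Saturation}

Think of $D\subseteq\PP$ as standing for the closed set that it fails to cover.  Then $E\supseteq D$ stands for a smaller closed set, and $E\cup\{c\}\in\Theta$ says that this set lies inside $c$.  In a $T_1$ space, every non-empty closed set has a non-empty closed subset inside some member of any given cover.  This suggests the following rule.

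\begin{dfn}
A family $\Omega\subseteq\mathcal{P}(\PP)$ is \emph{$\Theta$-saturated} if $\Theta\subseteq\Omega$ and, for all $C\in\Theta$ and $D\subseteq\PP$,
\[\forall c\in C\ \forall E\supseteq D\ (E\cup\{c\}\in\Theta\Rightarrow E\in\Omega)\qquad\Rightarrow\qquad D\in\Omega.\]
The \emph{saturation} $\Sat$ is the intersection of all $\Theta$-saturated families.
\end{dfn}

Note that $\Sat$ is itself $\Theta$-saturated.  It is obtained from $\Theta$ by iterating the rule transfinitely, without reference to points.  We will use the rule in its contrapositive form: for all $C\in\Theta$,
\[\label{Extension}\tag{Extension}D\notin\Omega\qquad\Rightarrow\qquad\exists c\in C\ \exists E\supseteq D\ (E\notin\Omega\text{ and }E\cup\{c\}\in\Theta).\]

\begin{prp}\label{Sound}
We always have $\Sat\subseteq\Cov(\Theta)$.
\end{prp}

\begin{proof}
Points are Cauchy, so $\Theta\subseteq\Cov(\Theta)$.  If $D$ misses $R\in\Sp$ and $C\in\Theta$, take $c\in C\cap R$ and $E=\PP\setminus R$.  Then $D\subseteq E\notin\Cov(\Theta)$, and $E\cup\{c\}\in\Theta$ by the maximality in Proposition \ref{Basics}.  So $\Cov(\Theta)$ is $\Theta$-saturated.
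\end{proof}

\begin{dfn}
We call $\Theta$ \emph{$\mathsf{S}$-admissible} if, for all $p,q\in\PP$,
\[\tag{$\mathsf{S}$-Admissible}p\nleq q\qquad\Rightarrow\qquad\exists D\subseteq\PP\ (D\cup\{p\}\in\Theta\text{ and }D\cup\{q\}\notin\Sat).\]
\end{dfn}

Writing $\Theta$ in place of $\Sat$ gives the weaker condition called \emph{Wallman admissibility} in \cite[\S4]{Bice2019}.

\begin{prp}\label{Necessary}
Every faithful $\Theta$ is $\mathsf{S}$-admissible.
\end{prp}

\begin{proof}
If $p\nleq q$, take $R\in\Sp_p\setminus\Sp_q$ and let $D=\PP\setminus R$.  Then $D\cup\{p\}\in\Theta$, by maximality, while $D\cup\{q\}=D\notin\Sat$, by Proposition \ref{Sound}.
\end{proof}

There is also a sufficient condition that involves no transfinite iteration.  Let us say that a pair $(a,b)$ \emph{refutes} $D\subseteq\PP$ if $a\nleq b$ and, for all $r\in\PP$,
\[r\leq a\text{ and }r\leq D\qquad\Rightarrow\qquad r\leq b.\]
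The subsets that no pair refutes are the \emph{order covers} of \cite[\S8]{Bice2019}.  They form the family $\mathcal{C}_\leq(\PP)$.  As in \cite[\S9]{Bice2019}, where the condition is extracted from \cite{PicadoPultr2012}, $\Theta$ is \emph{Picado-Pultr admissible} if $\Theta\subseteq\mathcal{C}_\leq(\PP)$ and
\[p\nleq q\qquad\Rightarrow\qquad\exists B\in\Theta\ ((B\setminus\{p\})\cup\{q\}\notin\mathcal{C}_\leq(\PP)).\]

\begin{prp}\label{PPS}
If $\Theta$ is Picado-Pultr admissible then $\Sat\subseteq\mathcal{C}_\leq(\PP)$ and $\Theta$ is $\mathsf{S}$-admissible.
\end{prp}

\begin{proof}
We verify \eqref{Extension} for $\Omega=\mathcal{C}_\leq(\PP)$.  Suppose $(a,b)$ refutes $D$ and $C\in\Theta$.  As $C$ is an order cover, we have $c\in C$ and $r\leq a,c$ with $r\nleq b$.  Admissibility then gives $B\in\Theta$ and a pair $(a',b')$ refuting $(B\setminus\{r\})\cup\{b\}$.  Let
\[E=D\cup(B\setminus\{r\}).\]
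As $B\leq E\cup\{c\}$, we have $E\cup\{c\}\in\Theta$.  As $B$ is an order cover, we have $r'\leq a'$ with $r'\leq B$ and $r'\nleq b'$.  The choice of $(a',b')$ rules out $r'\leq B\setminus\{r\}$, so $r'\leq r\leq a$.

Now take any $s\leq r'$ with $s\leq E$.  If $s\leq D$ then $s\leq b$, because $s\leq a$.  So in any case $s\leq(B\setminus\{r\})\cup\{b\}$ and $s\leq a'$, whence $s\leq b'$.  Thus $(r',b')$ refutes $E$, which proves \eqref{Extension}.  It follows that $\Sat\subseteq\mathcal{C}_\leq(\PP)$.  Given $p\nleq q$ and $B$ as in the definition, $B\setminus\{p\}$ therefore witnesses $\mathsf{S}$-admissibility.
\end{proof}

For full topologies the Picado-Pultr condition comes for free (cf.\ \cite[\S9]{Bice2019}).

\begin{prp}\label{FullTopology}
If $\PP$ is the whole topology $\mathcal{O}(X)$ of a $T_1$ space then every compatible $\Theta\subseteq\mathcal{C}_X(\PP)$ is Picado-Pultr admissible.
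\end{prp}

\begin{proof}
Here $\mathcal{C}_\leq(\PP)=\mathcal{C}_X(\PP)$, by \cite[Proposition 8.2]{Bice2019}.  Given $x\in p\setminus q$, take $C\in\Theta$ with $C\cap\PP_x\leq p$.  Then $C\leq B=(C\setminus\PP_x)\cup\{p\}$, so $B\in\Theta$, but no member of $(B\setminus\{p\})\cup\{q\}$ contains $x$.
\end{proof}

\section{Tameness}\label{Tameness}

\begin{dfn}
We call $\Theta$ \emph{tame} if it contains a sequence $(C_n)_{n\in\omega}$ with the following property.  Whenever $D_0\subseteq D_1\subseteq\cdots\subseteq\PP$ and $c_n\in C_n$ satisfy $D_n\cup\{c_n\}\in\Theta$, for all $n$,
\[\label{Tame}\tag{Tame}\forall C\in\Theta\ \exists n\in\omega\ \exists\text{ finite }F\subseteq C\ (D_n\cup F\in\Theta).\]
\end{dfn}

The main point is that tameness can be guaranteed simply by counting.

\begin{prp}\label{Counting}
If $\Theta$ has a generating family in which only countably many members are infinite then $\Theta$ is tame.
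\end{prp}

\begin{proof}
Let $(C_n)$ list $\PP$ and the infinite generators, with repetitions allowed.  Take $(D_n)$ and $(c_n)$ as above, $C\in\Theta$ and a generator $B\leq C$.  If $B$ is finite then it refines some finite $F\subseteq C$, so $D_0\cup F\in\Theta$.  Otherwise $B=C_n$, for some $n$.  Then $c_n\leq c$, for some $c\in C$, so $D_n\cup\{c\}\in\Theta$.
\end{proof}

Local compactness also leads to tameness.  Let us call $L\subseteq X$ \emph{bounded} if every open cover of $X$ has a finite subfamily covering $L$.  Sets with compact closure are bounded, and closed subsets of $X$ contained in a bounded set are compact.  Following \cite[\S7]{Bice2019}, $\Theta\subseteq\mathcal{C}_X(\PP)$ is \emph{$*$-coinitial} if, for all $p\in\PP$ and $A\in\mathcal{C}_X(\PP)$, there is $B\in\Theta$ such that $\{b\in B:b\cap p\neq\emptyset\}\leq A$.

\begin{prp}\label{LocallyCompactTame}
A family $\Theta\subseteq\mathcal{C}_X(\PP)$ is tame in both of the following cases.
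\begin{enumerate}
\item $\PP$ is a subbasis of bounded sets and $\Theta=\mathcal{C}_X(\PP)$.
\item $X\neq\emptyset$, $\PP$ is a basis of sets with compact closure and $\Theta$ is a $*$-coinitial filter.
\end{enumerate}
\end{prp}

\begin{proof}
Take $C_n=\PP$, for all $n$, and suppose $D\cup\{p\}\in\Theta$ and $C\in\Theta$.  In the first case, $D\cup F\in\Theta$, for any finite $F\subseteq C$ covering $p$.

In the second case, take non-empty finite $F\subseteq C$ covering the closure of $p$.  Then $F\cup\{q\in\PP:q\cap p=\emptyset\}$ covers $X$.  So there is $B\in\Theta$ whose members meeting $p$ all lie inside members of $F$.  Let $A\in\Theta$ refine both $B$ and $D\cup\{p\}$.  If $a\in A$ is non-empty and $a\nleq D$ then $a\subseteq p\cap b$, for some $b\in B$, and so $a\leq F$.  Thus $A\leq D\cup F$ and hence $D\cup F\in\Theta$.
\end{proof}

Let us call $X$ \emph{\v{C}ech-complete} if it has open covers $(\mathcal{U}_n)$ such that a family of closed sets with the finite intersection property has non-empty intersection whenever it contains, for each $n$, a subset of a member of $\mathcal{U}_n$.  For Tychonoff spaces this is the usual notion, by \cite[Theorem 3.9.2]{Engelking1989}.

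\begin{prp}\label{CechTame}
If $\PP$ is a basis of $X$ then $\mathcal{C}_X(\PP)$ is tame iff $X$ is \v{C}ech-complete.
\end{prp}

\begin{proof}
Decreasing sequences of closed sets are exactly the sequences $K_n=X\setminus\bigcup D_n$, for increasing $D_n\subseteq\PP$.  So $(C_n)$ witnesses tameness iff, for all decreasing closed $K_n\subseteq c_n\in C_n$, every $C\in\mathcal{C}_X(\PP)$ has a finite subfamily covering some $K_n$.

Assume this holds and let $\mathcal{F}$ be a family of closed sets as in the definition, for $\mathcal{U}_n=C_n$.  Taking finite intersections from $\mathcal{F}$ gives such a sequence $(K_n)$.  If $\bigcap\mathcal{F}=\emptyset$ then the basic sets missing some member of $\mathcal{F}$ cover $X$.  Finitely many of them cover some $K_n$, contradicting the finite intersection property.

Conversely, given $(\mathcal{U}_n)$, choose $C_n\in\mathcal{C}_X(\PP)$ refining $\mathcal{U}_n$.  For $(K_n)$ and $C$ as above, the family $\{K_n:n\in\omega\}\cup\{X\setminus c:c\in C\}$ has empty intersection.  So some finite subfamily does too, as required.
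\end{proof}

\section{Tame Duality}

For tame $\Theta$, the rule defining $\Sat$ finds every cover of the spectrum.  No admissibility, directedness or regularity is needed for this.

\begin{thm}\label{Completeness}
If $\Theta$ is tame then
\[\Cov(\Theta)=\Sat.\]
Consequently, a tame $\Theta$ is faithful if and only if it is $\mathsf{S}$-admissible.
\end{thm}

\begin{proof}
By Proposition \ref{Sound}, it suffices to find a point missing any given $D\notin\Sat$.  Let $(C_n)$ witness tameness.  Applying \eqref{Extension} to $C_0,C_1,\ldots$ in turn, we obtain $D\subseteq D_0\subseteq D_1\subseteq\cdots$ and $c_n\in C_n$ with
\[D_n\notin\Sat\qquad\text{and}\qquad D_n\cup\{c_n\}\in\Theta.\]
We claim that if $\mathcal{E}\subseteq\mathcal{P}(\PP)\setminus\Theta$ is a chain and each $D_n$ is contained in a member of $\mathcal{E}$ then $\bigcup\mathcal{E}\notin\Theta$.  Otherwise \eqref{Tame} gives $n$ and finite $F\subseteq\bigcup\mathcal{E}$ with $D_n\cup F\in\Theta$.  But $D_n\cup F$ is contained in a member of $\mathcal{E}$, which then lies in $\Theta$, a contradiction.

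Taking $\mathcal{E}=\{D_n:n\in\omega\}$ shows that $D_\infty=\bigcup_nD_n\notin\Theta$.  The claim also shows that the supersets of $D_\infty$ outside $\Theta$ are closed under unions of non-empty chains.  By Zorn's lemma, one of them is maximal.  By Proposition \ref{Basics}, its complement is a point of $\Sp$, and this point misses $D$.

Now suppose $\Theta$ is $\mathsf{S}$-admissible and $p\nleq q$.  Take $D$ with $D\cup\{p\}\in\Theta$ and $D\cup\{q\}\notin\Sat$.  We have just shown that some $R\in\Sp$ misses $D\cup\{q\}$.  As $R$ meets $D\cup\{p\}$, we get $R\in\Sp_p\setminus\Sp_q$.  So $\Theta$ is faithful, and the converse is Proposition \ref{Necessary}.
\end{proof}

Together with Propositions \ref{PPS} and \ref{Counting}, this gives the following.

\begin{cor}\label{PPFaithful}
Any Picado-Pultr admissible $\Theta$ generated by finite sets and countably many other sets is faithful.
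\end{cor}

This extends \cite[Theorem 10.10]{Bice2019}, which assumes that there are countably many covers in all, that they are directed and that they satisfy a stronger regularity condition (see \cite[Proposition 10.6]{Bice2019}).  In terms of the spaces obtained, the gain is as large as it could be, and a single infinite cover is responsible.

\begin{prp}\label{AllT1}
Every $T_1$ space $X$ has a complete compatible Picado-Pultr admissible family of open covers generated by finite covers and at most one other cover.
\end{prp}

\begin{proof}
Let $\PP=\mathcal{O}(X)$.  By Proposition \ref{FullTopology}, admissibility will follow from compatibility.  If $X$ is compact, take $\Theta=\mathcal{C}_X(\PP)$.  Otherwise, let $\mathcal{G}$ be an open cover that is closed under finite unions but does not contain $X$.  Let $\Theta$ be generated by $\mathcal{G}$ and the covers $\{U,X\setminus\{x\}\}$, for $x\in U\in\PP$.  These make each $\PP_x$ round.

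Given $R\in\Sp$, take $G\in\mathcal{G}\cap R$ and a generator $B$ with $B\cap R\leq G$.  The members of $\mathcal{G}$ containing $G$ all lie in $R$ and cover $X$, so $B\neq\mathcal{G}$.  Thus $B=\{U,X\setminus\{x\}\}$, for some $x\in U$.  If $X\setminus\{x\}\subseteq G$ then two members of $\mathcal{G}$ would cover $X$.  So $X\setminus\{x\}\notin R$.  As $R$ is Cauchy, it therefore contains every open neighbourhood of $x$.
\end{proof}

We can summarise these results as follows.

\begin{thm}\label{TameDuality}\
\begin{center}
\textbf{\upshape Tame $\mathsf{S}$-admissible nearness posets are dual to tame complete compatible families of subbasic covers of $T_1$ spaces, and every $T_1$ space has such a family}.
\end{center}
\end{thm}

In detail, a tame $\mathsf{S}$-admissible $\Theta$ is faithful, by Theorem \ref{Completeness}.  So $\PP$ becomes a subbasis of the $T_1$ space $\Sp$, $\leq$ becomes $\subseteq$ and $\Theta$ becomes a complete compatible family of covers, by Proposition \ref{Concrete}, while $\Sat$ becomes the family of all covers from $\PP$.  In the other direction, a complete compatible $\Theta\subseteq\mathcal{C}_X(\PP)$ is $\mathsf{S}$-admissible and has spectrum $X$, by Propositions \ref{Concrete} and \ref{Necessary}.  The last assertion follows from Propositions \ref{Counting} and \ref{AllT1}.

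The structures in all four dualities of \cite{Bice2019} fall under Theorem \ref{TameDuality}, as they are faithful and tame.  For the Wallman posets of \cite[Theorem 4.6]{Bice2019} and the regularised countable families of \cite[Theorem 11.6]{Bice2019}, tameness comes from Proposition \ref{Counting}.  For \cite[Theorems 6.9 and 7.9]{Bice2019}, it comes from the two parts of Proposition \ref{LocallyCompactTame}.  The first part also covers the subbases in the duality of \cite{BiceKubis2020}.

If we want $\Theta$ to consist of all covers, no iteration is needed.  Call $\Theta$ \emph{saturated} if $\Theta=\Sat$, which just means that \eqref{Extension} holds with $\Omega=\Theta$.

\begin{cor}\label{CechDuality}
Tame saturated Wallman admissible filters are dual to the families $\mathcal{C}_X(\PP)$, where $\PP$ is an arbitrary basis of a \v{C}ech-complete $T_1$ space $X$.
\end{cor}

\begin{proof}
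Such a filter is $\mathsf{S}$-admissible and equals $\Cov(\Theta)$, by Theorem \ref{Completeness}.  So it consists of all covers from a basis of $\Sp$, which is \v{C}ech-complete by Proposition \ref{CechTame}.  Conversely, for such $X$ and $\PP$, the family $\Theta=\mathcal{C}_X(\PP)$ is a complete compatible filter.  It is tame, by Proposition \ref{CechTame}, saturated, by Proposition \ref{Sound}, and Wallman admissible, by Proposition \ref{Necessary}.
\end{proof}

We end this section with two examples marking the limits of these results.  The first shows that Wallman admissibility is no substitute for $\mathsf{S}$-admissibility.

\begin{xpl}
Order $\PP=\omega$ by equality.  Take pairwise disjoint infinite sets $B_n\subseteq\omega\setminus\{0\}$, put $A_n=B_n\cup\{k:k<n\}$ and let $\Theta$ be generated by the sets $\omega\setminus A_n$.  Given $p\neq q$, choose $n\in\{0,1\}$ with $p\notin A_n$ and let $D=\omega\setminus(A_n\cup\{p\})$.  Then $D\cup\{p\}\in\Theta$.  The complement of $D\cup\{q\}$ contains $p$ and all but at most one element of $B_n$, so it lies in no $A_m$.  Hence $D\cup\{q\}\notin\Theta$, and $\Theta$ is Wallman admissible.

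A point $R$ would be minimal among sets contained in no $A_n$.  It would thus be infinite, and each $R\setminus\{r\}$ would lie in some $A_n$.  As the $A_n$ have finite pairwise intersections, $n$ would not depend on $r$, forcing $R\subseteq A_n$.  So $\Sp=\emptyset$.
\end{xpl}

The second, an adaptation of the well known locale of surjections $\omega\rightarrow\omega_1$, shows that countability is optimal in Corollary \ref{PPFaithful}.

\begin{xpl}
Let $\PP$ be the finite sequences in $\omega_1$, where $s\leq t$ means that $s$ extends $t$.  Let $\Theta$ be the filter generated by the $\aleph_1$ sets
\[\{s\in\PP:|s|\geq n\text{ and }F\subseteq\operatorname{ran}(s)\},\qquad\text{for $n\in\omega$ and finite $F\subseteq\omega_1$}.\]
Whenever $p\nleq q$, some extension of $p$ is incomparable with $q$.  It follows that $D$ is an order cover iff every sequence has an extension $r\leq D$.  So $\Theta\subseteq\mathcal{C}_\leq(\PP)$, and $B=\{s:|s|=|p|\}$ witnesses Picado-Pultr admissibility for $p\nleq q$.  However, a point would be a filter whose union maps $\omega$ onto $\omega_1$, so $\Sp=\emptyset$.
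\end{xpl}

\section{Developments}\label{Developments}

Proposition \ref{AllT1} uses a separate finite cover for every point and every neighbourhood of it.  From now on we ask what can be done with countably many covers in all.

For a cover $\mathcal{U}$ of $X$ and $A\subseteq X$, let $\st(A,\mathcal{U})$ be the union of the members of $\mathcal{U}$ meeting $A$.  A \emph{development} is a sequence $(\mathcal{U}_n)_{n\in\omega}$ of open covers, each refining the previous one, such that the sets $\st(x,\mathcal{U}_n)$ form a neighbourhood base at each $x\in X$.  A development of a $T_1$ space generates a compatible filter on any basis $\PP$ containing $\bigcup_n\mathcal{U}_n$.  We call the development \emph{complete} if this filter is complete.  The choice of $\PP$ does not matter.  Indeed, intersecting with $\PP$ and taking upward closures in $\mathcal{O}(X)$ both preserve round Cauchy up-sets, as one sees by testing on the covers $\mathcal{U}_n$.

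A family of sets is \emph{discrete} if each point has a neighbourhood meeting at most one member, and \emph{$\sigma$-discrete} if it is a countable union of discrete families.  Discrete families are pairwise disjoint, and any union of sets from a discrete family of closed sets is closed.  Note also that the pairwise intersections of two $\sigma$-discrete closed covers form another one.  The following facts are standard, the second being due to Bing \cite{Bing1951}.

\begin{prp}\label{Developable}
Let $X$ be a $T_1$ space with a development $(\mathcal{U}_n)$.
\begin{enumerate}
\item\label{D1} Every open set, and hence every locally closed set, is $F_\sigma$.
\item\label{D2} Every open cover is refined by a $\sigma$-discrete closed cover.
\item\label{D3} Every closed non-compact set contains an infinite closed discrete set.
\item\label{D4} Every compact $K\subseteq X$ has countably many finite covers by open subsets of $X$ such that every cover of $K$ by open subsets of $X$ is refined by one of them.
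\end{enumerate}
\end{prp}

\begin{proof}\
\begin{itemize}
\item[\eqref{D1}] An open set $G$ is the union of the closed sets $G_n=\{x:\st(x,\mathcal{U}_n)\subseteq G\}$.
\item[\eqref{D2}] Well-order the cover and consider the closed sets $G_n\setminus\bigcup_{G'<G}G'$.  These cover $X$ and, for fixed $n$, each member of $\mathcal{U}_n$ meets at most one of them.
\item[\eqref{D3}] Suppose $F$ is closed and contains no infinite closed discrete set.  Then $F$ meets only finitely many members of any discrete family.  By \eqref{D2}, any open cover of $X$ thus has members $V_0,V_1,\ldots$ covering $F$.  Finitely many of these must suffice, as otherwise points $x_k\in F\setminus\bigcup_{i\leq k}V_i$ would form an infinite closed discrete set.  So $F$ is compact.
\item[\eqref{D4}] From each $\mathcal{U}_n$ choose finitely many sets covering $K$.  The resulting countable family contains a neighbourhood base at each point of $K$.  Take all its finite subfamilies that cover $K$.\qedhere
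\end{itemize}
\end{proof}

As in \cite{Frolik1960} and \cite{JunnilaKunzi1998}, covers $(\mathcal{K}_n)_{n\in\omega}$ of $X$ form a \emph{complete sequence} if every proper filter of subsets of $X$ containing a member of each $\mathcal{K}_n$ has a cluster point.  This property passes to refinements.  We will apply it only to closed covers, and it should not be confused with completeness of a development.

\begin{prp}\label{SpectrumClosedCovers}
If $\Theta$ is countably generated then $\Sp$ is developable and has a complete sequence of $\sigma$-discrete closed covers.
\end{prp}

\begin{proof}
Let $(C_n)_{n\in\omega}$ generate $\Theta$.  By roundness, the covers
\[\mathcal{U}_n=\{\Sp_{c_0}\cap\cdots\cap\Sp_{c_n}:c_i\in C_i\text{, for all }i\leq n\}\]
form a development.  For $c\in\PP$ and $m\in\omega$, let
\[K(c,m)=\{R\in\Sp:C_m\cap R\leq c\}=\Sp\setminus\bigcup\{\Sp_d:d\in C_m\text{ and }d\nleq c\}.\]
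These sets are closed and $\Sp_c=\bigcup_mK(c,m)$, as points are round Cauchy up-sets.  For each $n$, Proposition \ref{Developable} gives a $\sigma$-discrete closed cover $\mathcal{A}_n$ such that each $A\in\mathcal{A}_n$ lies in $\Sp_{c(A)}$, for some chosen $c(A)\in C_n$.  Then
\[\mathcal{K}_n=\{A\cap K(c(A),m):A\in\mathcal{A}_n\text{ and }m\in\omega\}\]
is again a $\sigma$-discrete closed cover.

Let $\mathcal{F}$ be a proper filter containing a member of each $\mathcal{K}_n$.  So for each $n$ we have $c_n\in C_n$ and $m_n\in\omega$ with $K(c_n,m_n)\in\mathcal{F}$.  Let $R$ be the up-set generated by $\{c_n:n\in\omega\}$.  Then $R$ is Cauchy and $\Sp_p\in\mathcal{F}$, for all $p\in R$.  In particular, if $d\in C_{m_n}\cap R$ then $\Sp_d$ meets $K(c_n,m_n)$, which implies $d\leq c_n$.  So $R$ is also round.  Thus $R\in\Sp$ and $\mathcal{F}$ converges to $R$.
\end{proof}

The converse is harder.  A development usually has round Cauchy up-sets that correspond to no point, and we have to destroy their roundness.  The basic device is to replace an open set by a directed family of smaller open sets with the same union.  It is easiest to see this in the rationals.

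\begin{xpl}\label{Rationals}
Enumerate $\mathbb{Q}=\{q_i:i\in\omega\}$ and let $Z_k=\{n\in\mathbb{Z}:n\geq k\}$.  For each $l$, choose pairwise disjoint open intervals $I_{l,i}\ni q_i$ in $\mathbb{Q}$, for $i\leq l$, of length at most $2^{-l}$ and with $I_{l+1,i}\subseteq I_{l,i}$.  Let $C_l$ consist of these intervals and the `large' sets $\mathbb{Q}\setminus(\{q_0,\ldots,q_l\}\cup Z_k)$, for $k\in\omega$.  Then $(C_l)$ is a development.

Let $R\subseteq\mathcal{O}(\mathbb{Q})$ be a round Cauchy up-set.  Suppose $R$ contains a large member of every $C_l$, and hence some $r=\mathbb{Q}\setminus Z_k$.  Then the members of $C_l\cap R$ cover $\mathbb{Q}\setminus\{q_0,\ldots,q_l\}\nsubseteq r$, for every $l$, which contradicts roundness.  So $R$ contains no large member of some $C_l$.  For $l'\geq l$, the only members of $C_{l'}$ available to $R$ are then the $I_{l',i}$ with $i\leq l$.  Some $i$ occurs infinitely often, and $R$ contains every open neighbourhood of $q_i$.  So the development is complete.
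\end{xpl}

\section{Splitting}\label{Splitting}

Example \ref{Rationals} depends on two things.  The pieces $\{q_i\}$ are compact, and no finite number of them has a complement inside a member of the cover $(\mathbb{Q}\setminus Z_k)_k$.  In general the pieces will not be compact and must be split again.  The next result arranges the pieces so that this can always be done.

Let us call a cover \emph{upward directed} if any two members are contained in a third.

\begin{prp}\label{Split}
Let $X$ be a developable $T_1$ space, $L\subseteq X$ an unbounded $F_\sigma$ set, $\mathcal{K}$ a $\sigma$-discrete closed cover of $X$ and $\mathcal{G}'$ an upward directed open cover of $X$.  Then there are an upward directed open cover $\mathcal{G}$ of $X$ refining $\mathcal{G}'$ and discrete families $(\mathcal{D}_m)_{m\in\omega}$ of closed sets, each refining $\mathcal{K}$, such that the following hold, where $H_m=\bigcup\mathcal{D}_m$ and $H_{<m}=\bigcup_{i<m}H_i$.
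\begin{enumerate}
\item\label{S1} $L=\bigcup_mH_m$.
\item\label{S2} $L\setminus H_{<m}\nsubseteq G$, for all $m\in\omega$ and $G\in\mathcal{G}$.
\item\label{S3} For each $K\in\mathcal{D}_m$, either $K$ is compact or $K\setminus H_{<m}$ is unbounded.
\end{enumerate}
If $X$ is second countable, we can take $\mathcal{G}$ to be countable.
\end{prp}

\begin{proof}
Fix a development $(\mathcal{U}_n)$.  We first find an upward directed open cover $\mathcal{G}$ and closed sets $F_0\subseteq F_1\subseteq\cdots$ with union $L$ such that
\begin{equation}\label{Escape}
L\setminus F_i\nsubseteq G,\qquad\text{for all $i\in\omega$ and $G\in\mathcal{G}$}.
\end{equation}
Write $L$ as an increasing union of closed sets $F_i'$.  Suppose these are all compact.  Take $F_i=F_i'$ and let $\mathcal{G}$ consist of the finite unions from an open cover witnessing that $L$ is unbounded.  Each $F_i$ lies in a member of $\mathcal{G}$, while $L$ does not, so \eqref{Escape} holds.

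Otherwise, Proposition \ref{Developable} gives distinct points $z_k\in L$ forming a closed discrete set.  Let $Z_i=\{z_k:k\geq i\}$ and put
\[\mathcal{G}=\{X\setminus Z_i:i\in\omega\}\qquad\text{and}\qquad F_i=F_i'\setminus\st(Z_i,\mathcal{U}_i).\]
The $F_i$ are closed and increasing, and \eqref{Escape} holds because $Z_i\subseteq L\setminus F_i$.  Any $x\in L$ lies outside some $Z_k$, so $\st(x,\mathcal{U}_i)\cap Z_k=\emptyset$ and hence $x\in F_i$, for all large $i$.  Thus $\bigcup_iF_i=L$.

In either case, \eqref{Escape} survives if we replace $\mathcal{G}$ by $\{G\cap G':G\in\mathcal{G},\ G'\in\mathcal{G}'\}$.  When $X$ is second countable, we can then pass to a countable upward directed subcover.

Next, arrange the non-empty sets $K\cap F_i$, for $K\in\mathcal{K}$ and $i\in\omega$, into discrete families $(\mathcal{A}_m)_{m\in\omega}$ so that each $A_m=\bigcup\mathcal{A}_m$ lies in some $F_i$.  For $K\in\mathcal{A}_m$, let $L_{m,K}=K\setminus\bigcup_{i<m}A_i$.  These locally closed sets partition $L$.  Let
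\[\mathcal{B}_m=\{K\in\mathcal{A}_m:L_{m,K}\text{ is unbounded}\}.\]
For each $K\in\mathcal{A}_m\setminus\mathcal{B}_m$, write $L_{m,K}$ as a union of closed sets $(K_{m,i})_{i\in\omega}$.  These are compact, as $L_{m,K}$ is bounded.  Let $\mathcal{B}_{m,i}$ be the discrete family of all non-empty $K_{m,i}$, for $K\in\mathcal{A}_m\setminus\mathcal{B}_m$.  Finally, list all the families $\mathcal{B}_m$ and $\mathcal{B}_{m,i}$ in a single sequence $(\mathcal{D}_n)$ in which each $\mathcal{B}_m$ comes before $\mathcal{B}_{m+1}$.

Then \eqref{S1} is clear, and \eqref{S2} follows from \eqref{Escape} because each $H_{<n}$ lies in some $F_i$.  For \eqref{S3}, we only need to consider $K\in\mathcal{B}_m=\mathcal{D}_n$.  The set $L_{m,K}$ misses $\bigcup\mathcal{B}_{m'}\subseteq A_{m'}$, for all $m'<m$.  It also misses every $\bigcup\mathcal{B}_{m',i}$, since this lies in other cells of the partition above.  So $K\setminus H_{<n}$ contains $L_{m,K}$ and is unbounded.
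\end{proof}

\section{Complete Developments}\label{CompleteDevelopments}

Throughout this section we make the following assumption.
\begin{center}
\textbf{$X$ is a $T_1$ space with a development $(\mathcal{U}_n)$ and\\ a complete sequence $(\mathcal{K}_n)$ of $\sigma$-discrete closed covers}.
\end{center}
By Proposition \ref{Developable}\eqref{D2}, we may also assume that $\mathcal{K}_n$ refines $\mathcal{U}_n$.  Our goal is a complete development $(C_l)$ of $X$.

We begin by building a tree, writing $t\preceq u$ when $u$ is $t$ or a descendant of $t$.  Each node $t$ will carry a closed set $K_t$, a locally closed set $L_t\subseteq K_t$ and a rank $\rho(t)\in\omega$.  We call $t$ \emph{terminal} if $K_t$ is compact.  Terminal nodes have no children, and $L_t$ will be unbounded for all other nodes.  The root $o$ has $K_o=L_o=X$ and $\rho(o)=0$.

Let $t$ be a non-terminal node at depth $n$.  Apply Proposition \ref{Split} to $L_t$, $\mathcal{K}_n$ and the cover $\mathcal{G}_s$ belonging to the parent $s$ of $t$ (for the root, read $\mathcal{G}_s=\{X\}$ here and below).  Denote the results by $\mathcal{G}_t$, $\mathcal{D}^t_m$ and $H^t_m$.  For each $m$ and each $K\in\mathcal{D}^t_m$ with $K\nsubseteq H^t_{<m}$, give $t$ a child $u$ of \emph{index} $m$, with
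\[K_u=K,\qquad L_u=K\setminus H^t_{<m}\qquad\text{and}\qquad\rho(u)=\rho(t)+m+1.\]
The sets $L_u$ are non-empty and partition $L_t$, and $K_u\subseteq L_t\subseteq K_t$.  By Proposition \ref{Split}\eqref{S3}, $u$ is terminal or $L_u$ is unbounded, so the recursion can continue.

For such a child $u$, also choose $U_u\in\mathcal{U}_n$ containing $K_u$ and, for $l\in\omega$, put
\[N_u^l=(U_u\cap\st(K_u,\mathcal{U}_l))\setminus(H^t_{<m}\cup(H^t_m\setminus K_u)).\]
This is an open set containing $L_u$, and it decreases as $l$ grows.  For any node $t$, let
\[W_t^l=\bigcap_{o\prec u\preceq t}N_u^l\supseteq L_t,\]
with the convention that $W_o^l=X$.

Next we define families $\mathcal{E}_t^j$ of open sets, for $j\in\omega$.  If $t$ is non-terminal, let
\[\mathcal{E}_t^j=\{G\setminus H^t_{<j}:G\in\mathcal{G}_t\text{ and }G\setminus H^t_{<j}\text{ meets }L_t\}.\]
If $t$ is terminal with parent $s$, use compactness and Proposition \ref{Developable}\eqref{D4} to choose finite open covers $\mathcal{V}_t^j$ of $K_t$ such that
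\begin{itemize}
\item $\mathcal{V}_t^j$ refines $\mathcal{U}_j$, $\mathcal{G}_s$ and $\mathcal{V}_t^i$, for all $i<j$, and
\item every open cover of $K_t$ is refined by $\mathcal{V}_t^j$, for all large $j$.
\end{itemize}
In this case, let $\mathcal{E}_t^j$ consist of the members of $\mathcal{V}_t^j$ that meet $L_t$.  In both cases, $\mathcal{E}_t^{j+1}$ refines $\mathcal{E}_t^j$, which in turn refines the cover $\mathcal{G}_s$ of the parent.  Finally, define
\[C_l^t=\{W_t^l\cap E:E\in\mathcal{E}_t^{l-\rho(t)}\}\qquad\text{and}\qquad C_l=\bigcup_tC_l^t,\]
where $C_l^t=\emptyset$ if $\rho(t)>l$.  Note that every member of $C_l^t$ meets $L_t$.

\begin{prp}\label{Refine}
If $k\leq l$ then $C_l^u$ refines $C_k^t$, where $t$ is the last node $t\preceq u$ with $\rho(t)\leq k$.
\end{prp}

\begin{proof}
By induction, it suffices to treat $l=k+1$.  If $\rho(u)\leq k$ then $t=u$, and the claim holds because $W_u^l\subseteq W_u^k$ and $\mathcal{E}_u^{j+1}$ refines $\mathcal{E}_u^j$.  If $\rho(u)=k+1$ then $t$ is the parent of $u$, and $u$ has index $m=k-\rho(t)$.  Any $c\in C_l^u$ lies in $W_t^k$, in some $G\in\mathcal{G}_t$ and in $N_u^l$, which misses $H^t_{<m}$.  So $c\subseteq W_t^k\cap(G\setminus H^t_{<m})$.  This set belongs to $C_k^t$, because $c$ meets $L_u\subseteq L_t$.
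\end{proof}

\begin{prp}\label{IsDevelopment}
The sequence $(C_l)$ is a development of $X$.
\end{prp}

\begin{proof}
By Proposition \ref{Refine}, $C_{l+1}$ refines $C_l$.  Fix $x\in X$.  The nodes $t$ with $x\in L_t$ form a path $o=t_0\prec t_1\prec\cdots$, which is infinite or ends at a terminal node.

Given $l$, let $t$ be the last node on this path with $\rho(t)\leq l$.  Then $x\in W_t^l$.  If $t$ is terminal then $\mathcal{E}_t^{l-\rho(t)}$ covers $L_t$.  Otherwise, the next node has index at least $l-\rho(t)$, so $x\notin H^t_{<l-\rho(t)}$, and again $x$ lies in a member of $\mathcal{E}_t^{l-\rho(t)}$.  So $C_l$ covers $X$.

We claim that, for each node $t_n$ on the path and all large $l$,
\begin{equation}\label{Localise}
x\in c\in C_l^u\qquad\Rightarrow\qquad t_n\preceq u.
\end{equation}
This is trivial for $n=0$.  Assume it holds for $t=t_n$ and let $t_{n+1}$ have index $m$, so that $x\in H_m^t\setminus H^t_{<m}$.  Take $l$ so large that $l>\rho(t)+m$ and $\st(x,\mathcal{U}_l)\cap H^t_{<m}=\emptyset$.  The members of $C_l^t$ then miss $H^t_m$ and hence $x$.  Also $x\notin N_v^l$, for every child $v\neq t_{n+1}$ of $t$.  Indeed, if $v$ has index $m'$ then
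\begin{itemize}
\item $x\in H^t_{<m'}$ when $m'>m$,
\item $x\in H^t_m\setminus K_v$ when $m'=m$, and
\item $x\notin\st(K_v,\mathcal{U}_l)$ when $m'<m$.
\end{itemize}
So \eqref{Localise} holds for $t_{n+1}$, proving the claim.

If the path is infinite then, for each $n$ and all large $l$, \eqref{Localise} gives $\st(x,C_l)\subseteq U_{t_{n+1}}\subseteq\st(x,\mathcal{U}_n)$.  If it ends at $t$ then \eqref{Localise} gives $\st(x,C_l)\subseteq\st(x,\mathcal{U}_{l-\rho(t)})$, for all large $l$.  Either way, the sets $\st(x,C_l)$ form a neighbourhood base at $x$.
\end{proof}

\begin{thm}\label{IsComplete}
The development $(C_l)$ is complete.
\end{thm}

\begin{proof}
Let $\PP=\mathcal{O}(X)$ and take a round Cauchy up-set $R\subseteq\PP$.  As $C_{l+1}$ refines $C_l$, roundness means that
\begin{equation}\label{EventuallyRound}
r\in R\qquad\Rightarrow\qquad C_l\cap R\leq r,\text{ for all large }l.
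\end{equation}
Let us say that $R$ \emph{follows} $t$ if, for infinitely many $l$, there is $u\succeq t$ with $C_l^u\cap R\neq\emptyset$.  As $R$ is Cauchy, it follows the root.

Suppose first that $R$ follows a terminal node $t$.  Then $R$ meets $\mathcal{V}_t^j$, for arbitrarily large $j$.  If $R$ contained no $\PP_x$ then $\PP\setminus R$ would cover $K_t$, and would thus be refined by $\mathcal{V}_t^j$, for all large $j$.  This is impossible, as $R$ is an up-set.  So in this case we are done.

Now suppose that $R$ follows a non-terminal node $t$.  We will show that $R$ follows a child of $t$.  The first step is to show that
\begin{equation}\label{Leaves}
C^t_{\rho(t)+j}\cap R=\emptyset,\qquad\text{for some }j\in\omega.
\end{equation}
Assume not.  Taking $j=0$, we see that $R$ contains some $G\in\mathcal{G}_t$.  By \eqref{EventuallyRound}, we have $l=\rho(t)+j$ with $C_l\cap R\leq G$.  By assumption, $W_t^l\cap(G_0\setminus H^t_{<j})\in C_l^t\cap R$, for some $G_0\in\mathcal{G}_t$.  The same is then true with $G_0$ replaced by any larger $G_1\in\mathcal{G}_t$, so all these sets lie in $G$.  As $\mathcal{G}_t$ is an upward directed cover, such sets $G_1$ cover $X$.  Hence
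\[L_t\setminus H^t_{<j}\subseteq W_t^l\setminus H^t_{<j}\subseteq G,\]
contradicting Proposition \ref{Split}\eqref{S2}.  This proves \eqref{Leaves}.

Fix such a $j$ and suppose $l\geq\rho(t)+j$, $u\succeq t$ and $C_l^u\cap R\neq\emptyset$.  By Proposition \ref{Refine} and \eqref{Leaves}, the last node $u'\preceq u$ of rank at most $\rho(t)+j$ is a proper descendant of $t$.  So $u\succeq v$, for some child $v$ of $t$ with index less than $j$.  By the pigeonhole principle, there is $m<j$ such that, for infinitely many $l$, we have a child $v_l$ of $t$ with index $m$, a node $u_l\succeq v_l$ and a set $c_l\in C_l^{u_l}\cap R$.

Fix one of these values $k$.  Then $c_k\subseteq N^k_{v_k}$ misses $H^t_m\setminus K_{v_k}$.  For all sufficiently large $l$ among these values, $c_l\subseteq c_k$, by \eqref{EventuallyRound}.  But $c_l$ meets $L_{u_l}\subseteq K_{v_l}\subseteq H^t_m$.  So $K_{v_l}$ meets $K_{v_k}$ and hence $v_l=v_k$, as $\mathcal{D}^t_m$ is pairwise disjoint.  Thus $R$ follows the child $v_k$.

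So if $R$ follows no terminal node, it follows every node on some infinite path $o=t_0\prec t_1\prec\cdots$.  The sets $K_{t_{n+1}}$ are non-empty, closed and decreasing, and $K_{t_{n+1}}$ lies in a member of $\mathcal{K}_n$.  As $(\mathcal{K}_n)$ is a complete sequence, they have a common point $x$.  Since $R$ follows $t_{n+1}$, it contains $U_{t_{n+1}}$, and
\[x\in U_{t_{n+1}}\subseteq\st(x,\mathcal{U}_n).\]
This holds for every $n$, so $\PP_x\subseteq R$.
\end{proof}

\begin{rmk}\label{SecondCountable}
If $X$ is second countable then discrete families are countable, so the tree is countable.  Taking each $\mathcal{G}_t$ countable then makes each $C_l$ countable.
\end{rmk}

\section{Countable Duality}

We can now say exactly which spaces come from countably many covers.  Recall that a metrisable space is an \emph{absolute $F_{\sigma\delta}$} if it is an $F_{\sigma\delta}$ subset of every metrisable space in which it is embedded or, equivalently, of some complete metric space.  By the theorem of Junnila and K\"unzi \cite{JunnilaKunzi1998}, a metrisable space is an absolute $F_{\sigma\delta}$ iff it has a complete sequence of $\sigma$-discrete closed covers.

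\begin{thm}\label{CountableSpectra}
The following are equivalent for any topological space $X$.
\begin{enumerate}
\item\label{C1} $X$ is homeomorphic to the spectrum of a countably generated nearness poset.
\item\label{C2} $X$ is homeomorphic to the spectrum of a countably generated Picado-Pultr admissible filter.
\item\label{C3} $X$ is a $T_1$ space with a complete development.
\item\label{C4} $X$ is a developable $T_1$ space with a complete sequence of $\sigma$-discrete closed covers.
\end{enumerate}
For metrisable $X$, these conditions hold if and only if $X$ is an absolute $F_{\sigma\delta}$.  For second countable $X$, they hold if and only if $X$ is homeomorphic to the spectrum of a faithful countably generated filter on a countable poset.
\end{thm}

\begin{proof}
Propositions \ref{Basics} and \ref{SpectrumClosedCovers} give \eqref{C1}$\Rightarrow$\eqref{C4}.  Proposition \ref{IsDevelopment} and Theorem \ref{IsComplete} give \eqref{C4}$\Rightarrow$\eqref{C3}.  For \eqref{C3}$\Rightarrow$\eqref{C2}, apply Propositions \ref{Concrete} and \ref{FullTopology} to the filter that the development generates on $\mathcal{O}(X)$.  The implication \eqref{C2}$\Rightarrow$\eqref{C1} is trivial.

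Metrisable spaces are developable and $T_1$, so for them \eqref{C4} is the condition of Junnila and K\"unzi.  If $X$ is second countable and satisfies \eqref{C4}, Remark \ref{SecondCountable} gives a complete development $(C_l)$ for which $\PP=\bigcup_lC_l$ is a countable basis.  Proposition \ref{Concrete} then applies to the filter generated on $\PP$.
\end{proof}

For instance, $\mathbb{Q}^\omega$ and the space of null sequences in $\mathbb{R}^\omega$ are both spectra of countable posets with countably many covers, while no subset of $\mathbb{R}$ that fails to be $F_{\sigma\delta}$ is the spectrum of any countably generated $\Theta$.  The corresponding duality, which replaces the absolute $G_\delta$ spaces of \cite[Theorem 11.6]{Bice2019} by the largest possible class, is as follows.

\begin{thm}\label{CountableDuality}\
\begin{center}
\textbf{\upshape Countably generated $\mathsf{S}$-admissible filters are dual to the filters generated by complete developments on bases of $T_1$ spaces.\\ A metrisable space occurs if and only if it is an absolute $F_{\sigma\delta}$}.
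\end{center}
\end{thm}

In detail, a countably generated filter $\Theta$ is tame, by Proposition \ref{Counting}, and is generated by a sequence in which each term refines the previous one.  If $\Theta$ is $\mathsf{S}$-admissible then Theorem \ref{TameDuality} and Proposition \ref{Basics} represent $\PP$ as a basis of $\Sp$ and this sequence as a complete development.  In the other direction, a complete development drawn from a basis $\PP$ of a $T_1$ space $X$ generates an $\mathsf{S}$-admissible filter on $\PP$ with spectrum $X$, by Propositions \ref{Concrete} and \ref{Necessary}.  The spaces that occur are those described in Theorem \ref{CountableSpectra}.

\end{document}
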